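\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theoremeA}{Theorem A}
\newtheorem*{theoremeB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\srank}{{\rm srank}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Column subset selection at the optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every matrix $U$ has at least $(1-\eps)^2\,\srank(U)$ columns which, once normalized, have all their singular values between $\frac78\eps$ and $3$. Youssef's theorem gives $\eps/(2-\eps)$ and $(2-\eps)/\eps$, and no estimate can do better than $\eps$ and $2-\eps$. The constant $\frac78$ can be brought arbitrarily close to $1$ while the norm stays bounded independently of $\eps$. A second, elementary argument improves the estimates for almost isometric blocks. We apply the results to the contact points of a convex body with its maximal volume ellipsoid.
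\end{abstract}

\section{Introduction}

Let $U$ be a real $n\times m$ matrix without zero columns. We write $\Vert U\Vert$ for its operator norm, $\Vert U\Vert_{\rm HS}$ for its Hilbert-Schmidt norm, and
$$
\srank(U)=\frac{\Vert U\Vert_{\rm HS}^2}{\Vert U\Vert^2}
$$
for its stable rank. Dividing each column by its Euclidean norm gives a matrix $\Ut$. For $\sigma\subset\{1,\dots,m\}$, the columns of $\Ut$ indexed by $\sigma$ form the matrix $\Ut_\sigma$, and $s_{\min}(\Ut_\sigma)$, $s_{\max}(\Ut_\sigma)$ are the minimum and the maximum of $\Vert \Ut_\sigma x\Vert_2$ on the unit sphere of $\mathbb{R}^\sigma$. We look for a set $\sigma$, of size close to the stable rank, for which both quantities are under control.

The lower bound alone is the restricted invertibility problem of Bourgain-Tzafriri \cite{BT}. The first two-sided result for sets of this size is due to Vershynin \cite{V}.

\begin{theoremeA}[Vershynin]
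For every $\eps\in(0,1)$ there is a set $\sigma$ with $\vert\sigma\vert\ge(1-\eps)\,\srank(U)$ and
$$
c(\eps)\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le C(\eps),
$$
where $c(\eps)$ and $C(\eps)$ are positive and depend only on $\eps$.
\end{theoremeA}

Youssef \cite{Y} made the dependence on $\eps$ polynomial with the barrier method of Batson-Spielman-Srivastava \cite{BSS}.

\begin{theoremeB}[Youssef]
For every $\eps\in(0,1)$ there is a set $\sigma$ with $\vert\sigma\vert\ge(1-\eps)^2\,\srank(U)$ and
$$
\frac{\eps}{2-\eps}\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le\frac{2-\eps}{\eps}.
$$
\end{theoremeB}

If the upper bound is dropped, one can reach $s_{\min}(\Ut_\sigma)\ge\eps$, by Spielman-Srivastava \cite{SS} and its normalized form \cite{Y2}. This one-sided result has since been refined in several directions \cite{MSS3,NY,R,CL}. Two-sided estimates for smaller sets are given in \cite{CD}, and also follow from the paving theorems of \cite{MSS2,RS}. Anari and Oveis Gharan \cite{AO} extract bases of small norm, with no quantitative lower bound on $s_{\min}$. To our knowledge, Theorem B has remained the best general two-sided estimate for sets of size close to the stable rank.

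Our main result removes the dependence on $\eps$ from the upper bound, and at the same time nearly recovers the one-sided lower bound.

\begin{theo}\label{main}
Let $U$ be an $n\times m$ matrix and $\eps\in(0,1)$. There is a set $\sigma\subset\{1,\dots,m\}$ with
$$
\vert\sigma\vert\ge(1-\eps)^2\,\frac{\Vert U\Vert_{\rm HS}^2}{\Vert U\Vert^2}
\qquad\text{and}\qquad
\frac78\,\eps\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le3.
$$
More generally, for every $M>2\sqrt2$ there is a set $\sigma$ satisfying the same size bound and
$$
c(M)\,\eps\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le M.
$$
Here $c(M)>0$ depends only on $M$, and $c(M)\ge1-18M^{-4}$ when $M\ge3$.
\end{theo}

We will see in Proposition~\ref{sharp} that neither side can be improved beyond $\eps$ and $2-\eps$. Both estimates therefore have the optimal order, and the limit $c(M)\to1$ is best possible. The condition number is at most $24/(7\eps)$, where Theorem B gives about $4/\eps^2$ and the best one can hope for is about $2/\eps$.

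The proof has two steps: we first extract a family of bounded norm, then apply restricted invertibility inside it. When $UU^t$ is a multiple of the identity, this plan already yields bounds $c\eps$ and $C$ with unspecified constants, by combining \cite{SS} with a sparsification based on the solution of the Kadison-Singer problem \cite{MSS2}, as in \cite{FY}. For a general $U$, however, an approximation in operator norm that retains the stable rank up to a factor $1-\eps$ uses about $\eps^{-2}\srank(U)$ columns, and only gives $s_{\max}\le C/\eps$. We do not approximate $U$. We preserve a single trace, the one that restricted invertibility needs, and we compute its expected value almost exactly. The tools are the interlacing families and barrier functions of Marcus-Spielman-Srivastava \cite{MSS2}, applied to a product of two determinants as in \cite{AO,KLS}.

For $\eps$ close to one, the singular values should be close to one. This regime is covered by our second result.

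\begin{theo}\label{window}
Let $U$ be an $n\times m$ matrix, let $0<a<1<b$, and let $\theta>0$ satisfy $\theta a<(1-a)^2$ and $\theta b<(b-1)^2$. There is a set $\sigma$ with
$$
\vert\sigma\vert\ge\left(\frac1\theta+\frac1{(1-a)^2-\theta a}+\frac1{(b-1)^2-\theta b}\right)^{-1}\srank(U)
$$
such that all the eigenvalues of $\Ut_\sigma^t\Ut_\sigma$ lie in $(a,b)$.
\end{theo}

The proof maximizes a product of powers of two determinants. It adapts an argument of Beiruty \cite{Be} for graph signings, which itself uses a weight of Jadbabaie-Saberi-Sra \cite{JSS}. Together, the two theorems improve both sides of Theorem B for every $\eps$.

\begin{coro}\label{uniform}
Let $c_0=\frac{\sqrt2-1}{2}<0.21$. For every $\eps\in(0,1)$ there is a set $\sigma$ with $\vert\sigma\vert\ge(1-\eps)^2\,\srank(U)$ and
$$
\frac{\eps}{1+c_0(1-\eps)}\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le\min\left\{3,\frac{1+c_0(1-\eps)}{\eps}\right\}.
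$$
\end{coro}

Theorem B is this statement with $c_0=1$ and without the bound $3$. For almost isometric blocks, the constant $\frac19$ of \cite[Corollary 1.2]{Y} improves as follows.

\begin{coro}\label{isometric}
For every $\eps\in(0,1)$ there is a set $\sigma$ with
$$
\vert\sigma\vert\ge\frac{4-2\eps^2}{6-\eps^2}\,\eps^2\,\srank(U)\ge\frac25\,\eps^2\,\srank(U)
$$
and $1-\eps\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le1+\eps$.
\end{coro}

The ideal statement would have $\eps\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le2-\eps$ in Theorem~\ref{main}. We have neither proved nor disproved it. As $\eps\to0$, our method stops at $M=2\sqrt2$ instead of $2$. As $\eps\to1$, the deviation from $1$ in Corollary~\ref{uniform} exceeds the ideal one by the factor $\frac{1+\sqrt2}{2}$, which is also the gap left in \cite{Be} for signings. Moreover, unlike the proof of Theorem B, that of Theorem~\ref{main} does not provide a polynomial time algorithm.

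Sections 2 and 3 contain the proofs of the two theorems and of their corollaries. Section 4 deals with optimality, and Section 5 with contact points.

\section{Proof of Theorem~\ref{main}}

Put $v_j=\Ut e_j$, $p_j=\Vert Ue_j\Vert_2^2/\Vert U\Vert^2$ and $r=\srank(U)$. The $v_j$ are unit vectors, and
\begin{equation}\label{frame}
\Sigma:=\sum_{j\le m}p_jv_jv_j^t=\frac{UU^t}{\Vert U\Vert^2}\preceq Id,\qquad \Tr\,\Sigma=\sum_{j\le m}p_j=r.
\end{equation}
A \emph{list} $\tau$ is a finite family of indices, in which repetitions are allowed and are counted in $\vert\tau\vert$. We write
$$
A_\tau=\sum_{j\in\tau}v_jv_j^t,\qquad G_\tau=\big(\langle v_i,v_j\rangle\big)_{i,j\in\tau}.
$$
These matrices have the same nonzero eigenvalues, and $G_\tau$ has unit diagonal. If $G_\tau\succ0$, then $\tau$ has no repetition and $G_\tau=\Ut_\tau^t\Ut_\tau$. A scalar added to or compared with a matrix stands for that multiple of the identity.

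We will construct a list with $G_\tau\prec b$ for which $\Tr\left[(G_\tau-a)(G_\tau+t)^{-1}\right]$ is large. The following form of restricted invertibility will then produce $\sigma$. Estimates of this type are known (see \cite{R,MSS3}), and we give a direct proof of the one we need.

\begin{lem}\label{ri}
Let $H$ be a symmetric matrix and let $c>0$ be such that $H+c\succ0$. Then $H$ has a positive definite principal submatrix, possibly empty, of size at least
$\nu(H):=\Tr\left[H(H+c)^{-1}\right]$.
\end{lem}

\begin{proof}
We use induction on the size $d$ of $H$, the case $d=0$ being trivial. Write
$$
R=c(H+c)^{-1}=\begin{pmatrix}y&g^t\\ g&R'\end{pmatrix},\qquad\text{so that }\ \nu(H)=d-\Tr R\ \text{ and }\ y>0.
$$
Let $H_0$ be $H$ with its first row and column deleted. Then $c(H_0+c)^{-1}=R'-gg^t/y$, and therefore
$$
\nu(H_0)=\nu(H)-(1-y)+\frac{\Vert g\Vert_2^2}{y}.
$$
If $y\ge1$, the induction hypothesis applied to $H_0$ is enough.

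If $y<1$, the matrix $H+c-ce_1e_1^t$ is positive definite. In particular $H_{11}>0$, and the Schur complement $H_1$ of $H_{11}$ in $H$ satisfies $H_1+c\succ0$. The Sherman-Morrison formula gives $c(H_1+c)^{-1}=R'+gg^t/(1-y)$, so
$$
1+\nu(H_1)=\nu(H)+y-\frac{\Vert g\Vert_2^2}{1-y}.
$$
Hence $y\,\nu(H_0)+(1-y)\big(1+\nu(H_1)\big)=\nu(H)$, and one of $\nu(H_0)$ and $1+\nu(H_1)$ is at least $\nu(H)$. In the first case we apply the induction hypothesis to $H_0$. In the second we apply it to $H_1$ and add the first index.
\end{proof}

The construction of the list depends on parameters $u\in(0,1)$ and $w,t,b,\beta>0$, to be chosen at the end. We assume that
\begin{equation}\label{parameters}
b\ge\frac1{u^2}+\frac1{(1-u)^2}+w,\qquad \beta w\le\lambda,\qquad\text{where }\ \lambda:=w(1-u^2).
\end{equation}

\begin{prop}\label{selection}
Under \eqref{parameters}, for every $\delta>0$ there is a list $\tau$ such that $G_\tau\prec b$ and
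$$
\Tr\left[G_\tau(G_\tau+t)^{-1}\right]-\frac{\beta b}{b-1}\,\vert\tau\vert\ge\left(\frac{\lambda-\beta w}{t+\lambda}-\beta w\right)r-\delta.
$$
\end{prop}

To prove it, we fix a number $h$ with
\begin{equation}\label{h}
\max\{t,w(1-u)\}<h<t+w(1-u),
\end{equation}
and we put $Z=t\Sigma+h(Id-\Sigma)$. Note that $Z\succeq t$. To each list we attach the real-rooted polynomial
$$
f_\tau(x)=\det\big((1+x)Z+A_\tau\big)\,\det\Big(1+\beta x-\frac{G_\tau}{b}\Big),
$$
whose leading coefficient is positive. If $f_\tau>0$ on $[0,\infty)$, then $G_\tau\prec b$ and
\begin{equation}\label{logder}
\frac{f_\tau'(0)}{f_\tau(0)}=\Tr\left[Z(Z+A_\tau)^{-1}\right]+\beta\,\Tr\Big(1-\frac{G_\tau}{b}\Big)^{-1}.
\end{equation}
The first term will control the trace in the proposition, and the second the length of the list. So our aim is to make \eqref{logder} small.

Consider the polynomial in $x,y_0,y_1,\dots,y_m,z_1,\dots,z_m$ given by
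$$
q_0=\det\Big((1+x)Z+y_0(Id-\Sigma)+\sum_{j\le m}y_jv_jv_j^t\Big)\,\det\Big(Id+\frac1b\sum_{j\le m}z_jv_jv_j^t\Big),
$$
where $j$ runs from $1$ to $m$. For $\rho\in[0,1]$, consider also the commuting operators
$$
D_j(\rho)=1-\rho+\rho\,(1+\partial_{y_j})(1+\beta x-\partial_{z_j}).
$$
For $1\le j\le m$, the polynomial $q_0$ is affine in $y_j$ and in $z_j$, and these operators preserve that property. On such polynomials, $1+c\,\partial_{y_j}$ is the translation of $y_j$ by $c$, and likewise for $z_j$. It follows that $\prod_{j\in\tau}D_j(1)\,q_0$ equals $f_\tau(x)$ at $y=z=0$.

Now take finitely many independent coins. The $i$-th coin puts a copy of an index $j_i$ in the list $\tau$ with probability $\rho_i$. By linearity,
\begin{equation}\label{expected}
\mathbb{E}f_\tau(x)=\prod_iD_{j_i}(\rho_i)\,q_0\,\Big\vert_{y=z=0}.
\end{equation}

Recall that a real polynomial is \emph{real stable} if it does not vanish when all its variables have positive imaginary part. We use two standard facts (see \cite[Section 3]{MSS2}). A nonzero determinant of a symmetric pencil with positive semidefinite coefficients is real stable, so $q_0$ is real stable. Giving a real value to a variable preserves real stability, unless the result is identically zero.

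\begin{lem}\label{stable}
If $q$ is real stable, so is $D_j(\rho)q$ for every $\rho\in[0,1]$. In particular, every polynomial of the form \eqref{expected} is real-rooted.
\end{lem}

\begin{proof}
Let all the variables have positive imaginary part. By factoring in one variable, we see that each logarithmic derivative of a real stable polynomial is then zero or has negative imaginary part. Hence $g=(1+\beta x-\partial_{z_j})q$ satisfies ${\rm Im}(g/q)>0$, and $g$ is real stable. It follows that $1+\partial_{y_j}g/g$ is nonzero and has argument in $(-\pi,0]$. The product $(1+\partial_{y_j}g/g)\,(g/q)$ therefore lies outside $(-\infty,0]$, so that $D_j(\rho)q/q\neq0$. Finally, \eqref{expected} is not identically zero, since each $f_\tau$ has a positive leading coefficient.
\end{proof}

The next lemma is the interlacing argument of \cite{MSS2}, written for a logarithmic derivative and for polynomials of different degrees.

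\begin{lem}\label{rounding}
Suppose that the polynomial $f=\mathbb{E}f_\tau$ in \eqref{expected} is positive on $[0,\infty)$. Then there is a list $\tau$ such that $f_\tau>0$ on $[0,\infty)$ and $f_\tau'(0)/f_\tau(0)\le f'(0)/f(0)$.
\end{lem}

\begin{proof}
Let $g_0,g_1$ have positive leading coefficients, and suppose that all the polynomials $g_s=(1-s)g_0+sg_1$, $0\le s\le1$, are real-rooted. We claim that if $g_\rho>0$ on $(0,\infty)$ for some $\rho\in(0,1)$, then $g_0$ or $g_1$ is positive on $(0,\infty)$.

Otherwise, let $x_0,x_1>0$ be their largest roots, with $x_0\le x_1$ by symmetry. From $g_\rho(x_0)>0$ we get $g_1(x_0)>0$, so $x_0<x_1$. For $s\in[\rho,1]$, the real-rooted polynomial $g_s$ is positive at $x_0$ and at $x_1+1$. It thus has no zero on the circle with diameter $[x_0,x_1+1]$, and its number of zeros inside the circle does not depend on $s$. But $g_1$ has a zero there and $g_\rho$ has none. This proves the claim.

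Put $\gamma=f'(0)/f(0)$. All the roots of $f$ are negative, so $\gamma>0$ and $f'/f$ is strictly decreasing on $[0,\infty)$. Hence $\gamma f-f'>0$ on $(0,\infty)$. The map $g\mapsto\gamma g-g'$ preserves real-rootedness and the sign of the leading coefficient. By Lemma~\ref{stable} and the claim, we can fix the coins one after the other while keeping the conditional expectation of $\gamma f_\tau-f_\tau'$ positive on $(0,\infty)$.

We end with a list for which $\gamma f_\tau-f_\tau'>0$ on $(0,\infty)$. Just to the right of the largest root of $f_\tau$, this polynomial is negative. So all the roots of $f_\tau$ are negative, and $f_\tau'(0)\le\gamma f_\tau(0)$ by continuity.
\end{proof}

It remains to choose the coins and to estimate $f'(0)/f(0)$. A point $\mathbf a\in\mathbb{R}^d$ is \emph{above the roots} of $q$ if $q>0$ on $\mathbf a+\mathbb{R}_+^d$. For each variable $\xi$ we write $\Phi_q^\xi=\partial_\xi q/q$. We need the following result from \cite[Section 5]{MSS2}.

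\begin{lem}[Marcus-Spielman-Srivastava]\label{mss}
Let $q$ be real stable and let $\mathbf a$ be above its roots.
\begin{enumerate}
\item On $\mathbf a+\mathbb{R}_+^d$, each $\Phi_q^\xi$ is nonnegative and is nonincreasing in every variable.
\item Let $\mathbf e\in\mathbb{R}_+^d$ satisfy $\partial_{\mathbf e}q(\mathbf a)/q(\mathbf a)\le\eta<1$. Then $\mathbf a+\frac{\mathbf e}{1-\eta}$ is above the roots of $q-\partial_{\mathbf e}q$, and
$\Phi^\xi_{q-\partial_{\mathbf e}q}\big(\mathbf a+\frac{\mathbf e}{1-\eta}\big)\le\Phi_q^\xi(\mathbf a)$ for every variable $\xi$.
\end{enumerate}
\end{lem}

In \cite{MSS2}, $\mathbf e$ is a coordinate vector. The general case follows by applying that statement to the real stable polynomial $q(\,\cdot+\zeta\mathbf e)$ and the new variable $\zeta$.

\begin{defi}
A point $\mathbf a$ is \emph{good} for $q$ if its $x$-coordinate is zero, it is above the roots of $q$, and
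$$
\Phi_q^{y_0}(\mathbf a)\le\frac{n-r}{h},\qquad\Phi_q^{y_j}(\mathbf a)\le\frac1h,\qquad\Phi_q^{z_j}(\mathbf a)\le u^2\qquad(1\le j\le m).
$$
\end{defi}

\begin{lem}\label{step}
Let $q$ be real stable and affine in $y_j$ and in $z_j$, and let $\mathbf a$ be good for $q$. If $\rho>0$ is small enough, then $D_j(\rho)q$ has a good point $\mathbf a'$ obtained from $\mathbf a$ by adding
$$
-\rho(1-u)+O(\rho^{3/2})\ \text{ to }y_j\qquad\text{and}\qquad\rho\Big(1+\frac1{h(1-u)}\Big)+O(\rho^{3/2})\ \text{ to }z_j.
$$
The threshold for $\rho$ and the implied constants depend only on $u$ and $h$.
\end{lem}

\begin{proof}
We drop the index $j$, and write $\mathbf e_y,\mathbf e_z$ for the two coordinate vectors. We have
$$
D(\rho)q=q^++\rho\beta x\,(1+\partial_y)q,\qquad\text{where }\ q^+=\big(1+\rho\,\partial_y-\rho\,\partial_z-\rho\,\partial_y\partial_z\big)q.
$$
Define $\alpha_1,\alpha_2>0$ by $\alpha_1\alpha_2=\rho(1-\rho)$ and $\alpha_1/\alpha_2=hu(1-u)$, and let $\mathbf e=\alpha_1\mathbf e_y+\alpha_2\mathbf e_z$. Since $\partial_y^2q=\partial_z^2q=0$, we have $(q-\partial_{\mathbf e}q)(\,\cdot+\mathbf e)=(1-\alpha_1\alpha_2\,\partial_y\partial_z)q$. Translating by $\rho\mathbf e_y-\rho\mathbf e_z$ gives
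\begin{equation}\label{shift}
q^+=(q-\partial_{\mathbf e}q)(\,\cdot+\mathbf e+\rho\mathbf e_y-\rho\mathbf e_z).
\end{equation}
As $\mathbf a$ is good,
$$
\frac{\partial_{\mathbf e}q(\mathbf a)}{q(\mathbf a)}\le\frac{\alpha_1}{h}+\alpha_2u^2=\alpha_2u=:\eta,
$$
and $\eta=O(\sqrt\rho)$ is less than $1$ for small $\rho$. By \eqref{shift} and Lemma~\ref{mss}, the point
$$
\mathbf a'=\mathbf a+\frac{\eta}{1-\eta}\,\mathbf e-\rho\mathbf e_y+\rho\mathbf e_z
$$
is good for $q^+$. It has the announced form, because $\eta\alpha_1=\rho(1-\rho)u$ and $\eta\alpha_2=\frac{\rho(1-\rho)}{h(1-u)}$.

The remaining term $\rho\beta x\,q(\,\cdot+\mathbf e_y)$ is nonnegative above $\mathbf a'$, since $\mathbf a'+\mathbf e_y\ge\mathbf a$ coordinatewise. It also vanishes identically on $\{x=0\}$. So $\mathbf a'$ is good for $D(\rho)q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{selection}]
Let $N$ be a large integer. For each $j$, we take $N$ coins of probability $\rho_j=wp_j/N$. Put
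$$
P=\prod_{j\le m}D_j(\rho_j)^Nq_0,\qquad f(x)=P(x,0,0)=\mathbb{E}f_\tau(x).
$$
The implied constants below do not depend on $N$.

We first show that the origin is good for $P$. Start from the point
$$
x=y_0=0,\qquad y_j=(h-t)p_j,\qquad z_j=-(b-u^{-2})p_j.
$$
There, the first matrix in $q_0$ is $Z+(h-t)\Sigma=h\,Id$, and the second is at least $(bu^2)^{-1}Id$ by \eqref{frame}. So this point is good for $q_0$. Apply Lemma~\ref{step} once for each coin. In total, $y_j$ decreases by $w(1-u)p_j+O(N^{-1/2})$, and $z_j$ increases by $\big(w+\frac{w}{h(1-u)}\big)p_j+O(N^{-1/2})$. By \eqref{parameters} and \eqref{h},
$$
w(1-u)>h-t\qquad\text{and}\qquad w+\frac{w}{h(1-u)}<w+\frac1{(1-u)^2}\le b-u^{-2}.
$$
For large $N$ we thus reach a good point for $P$ with no positive coordinate. By Lemma~\ref{mss}(1), the origin is good for $P$. In particular $f>0$ on $[0,\infty)$.

From now on, all polynomials are evaluated at the origin. Let
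$$
\phi_j=\frac{\partial_{y_j}P}{P},\qquad\psi_j=\frac{\partial_{z_j}P}{P},\qquad\chi_j=\frac{\partial_{y_j}\partial_{z_j}P}{P},\qquad S=\sum_{j=1}^mp_j\phi_j.
$$
We have $\phi_0\le(n-r)/h$ and, for $j\ge1$,
\begin{equation}\label{bounds}
0\le\phi_j\le\frac1h,\qquad0\le\psi_j\le u^2,\qquad0\le\chi_j\le\phi_j\psi_j.
\end{equation}
Indeed, $\chi_j\ge0$ because $P$ is affine in $y_j$ and in $z_j$ and positive for $y_j,z_j\ge0$. The inequality $\chi_j\le\phi_j\psi_j$ says that $\partial_{z_j}\Phi_P^{y_j}\le0$.

Let $P_j$ be defined like $P$, with one factor $D_j(\rho_j)$ omitted. Set every variable other than $y_j,z_j$ to zero. On the span of $1,y_j,z_j,y_jz_j$, the operator $D_j(\rho_j)$ is the identity up to $O(1/N)$, and so is its inverse. By \eqref{bounds}, the four coefficients of $P_j$, divided by $P(0)$, are therefore $1,\phi_j,\psi_j,\chi_j$ up to $O(1/N)$.

The variable $x$ occurs both in $q_0$ and in the operators. Differentiating in $x$ gives $f'(0)/f(0)=L+\beta W$, where
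$$
L=\frac{\mathbb{E}\left(f_\tau(0)\,\Tr\left[Z(Z+A_\tau)^{-1}\right]\right)}{f(0)},\qquad
W=\sum_{j\le m}N\rho_j\frac{(1+\partial_{y_j})P_j}{P}=w(r+S)+O(1/N).
$$
We compute $L$ in two ways. Since $Z=t\Sigma+h(Id-\Sigma)$, we have $L=tS+h\phi_0$, and hence
\begin{equation}\label{first}
n-L\ge r-tS.
\end{equation}
On the other hand, $n-\Tr\left[Z(Z+A_\tau)^{-1}\right]=\sum_{j\in\tau}v_j^t(Z+A_\tau)^{-1}v_j$. We write this as a sum over the coins, and condition in each term on the success of that coin. Using $\partial_{y_j}^2P_j=0$, we obtain
$$
n-L=\sum_{j\le m}N\rho_j\frac{\partial_{y_j}(1-\partial_{z_j})P_j}{P}=w\sum_{j\le m}p_j(\phi_j-\chi_j)+O(1/N).
$$
By \eqref{bounds}, this yields
\begin{equation}\label{second}
n-L\ge\lambda S-O(1/N).
\end{equation}
Let $\omega=\frac{\lambda-\beta w}{t+\lambda}$, which lies in $[0,1]$. Averaging \eqref{first} and \eqref{second} with weights $\omega$ and $1-\omega$ gives $n-L\ge\omega r+\beta wS-O(1/N)$. The unknown $S$ now cancels:
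$$
n-\frac{f'(0)}{f(0)}\ge(\omega-\beta w)\,r-O(1/N).
$$

By Lemma~\ref{rounding} and \eqref{logder}, there is a list $\tau$ with $G_\tau\prec b$ and
$$
\Tr\left[A_\tau(Z+A_\tau)^{-1}\right]-\beta\,\Tr\Big(1-\frac{G_\tau}{b}\Big)^{-1}\ge(\omega-\beta w)\,r-O(1/N).
$$
Since $Z\succeq t$, the first trace is at most $\Tr\left[A_\tau(t+A_\tau)^{-1}\right]=\Tr\left[G_\tau(G_\tau+t)^{-1}\right]$. The matrix $1-G_\tau/b$ is positive definite with diagonal entries $1-1/b$, so the second trace is at least $\frac{b}{b-1}\vert\tau\vert$. Taking $N$ large proves the proposition.
\end{proof}

We can now complete the proof of Theorem~\ref{main}. Let $u,w,b$ satisfy the first inequality in \eqref{parameters}, and set
\begin{equation}\label{K}
\kappa=\frac{u^2-1/b}{1-u^2}>0,\qquad K=1+\kappa\Big(1+\frac{1-\eps}{\lambda}\Big).
\end{equation}
The remaining parameters are chosen as follows:
$$
a=\frac{\eps^2}{K},\qquad t=\frac{\lambda\eps}{1-\eps},\qquad\beta=\frac{a}{t+a}\cdot\frac{b-1}{b}.
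$$
Using $\frac{\lambda}{t+\lambda}=1-\eps$ and $\frac{b-1}{b}\,w=(1+\kappa)\lambda$, we find
\begin{align*}
\frac{t+a}{t}\left(\frac{\lambda-\beta w}{t+\lambda}-\beta w\right)
&=1-\eps-\frac at\Big[(1+\kappa)(\lambda+1-\eps)-(1-\eps)\Big]\\
&=1-\eps-\frac{a\lambda K}{t}=(1-\eps)^2.
\end{align*}
This is positive, so $\beta w<\lambda$ and \eqref{parameters} holds. For the list given by Proposition~\ref{selection},
\begin{align*}
\Tr\left[(G_\tau-a)(G_\tau+t)^{-1}\right]&=\frac{t+a}{t}\left(\Tr\left[G_\tau(G_\tau+t)^{-1}\right]-\frac{a}{t+a}\vert\tau\vert\right)\\
&\ge(1-\eps)^2r-\frac{t+a}{t}\,\delta.
\end{align*}
Lemma~\ref{ri}, with $H=G_\tau-a$ and $c=t+a$, provides a sublist $\sigma$ of at least this size with $G_\sigma\succ a$. It has no repetition, and $G_\sigma\prec b$ because $G_\tau\prec b$. Since $\vert\sigma\vert$ is an integer, a small enough $\delta$ gives
\begin{equation}\label{conclusion}
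\vert\sigma\vert\ge(1-\eps)^2r,\qquad\frac{\eps}{\sqrt K}\le s_{\min}(\Ut_\sigma)\le s_{\max}(\Ut_\sigma)\le\sqrt b.
\end{equation}

It remains to choose $u$ and $w$ for $b=M^2$.
\begin{itemize}
\item For $b>8$, take $u=\frac12$ and $w=b-8$. Then $K$ is bounded in terms of $M$ alone.
\item For $b\ge9$, take $u^2=\frac1{b-5}$ and $w=1$. Then $u\le\frac12$, so $(1-u)^{-2}\le4$ and $\lambda\ge\frac34$. Moreover $\kappa=\frac{5}{b(b-6)}\le15b^{-2}$. Hence $K\le1+35b^{-2}$ and $K^{-1/2}\ge1-18M^{-4}$.
\item For $b=9$, take $u^2=\frac15$ and $w=\frac{18}{25}$. This is allowed since $(1-u)^{-2}<3.28$. Then $\kappa=\frac19$, $\lambda=\frac{72}{125}$, and
\begin{equation}\label{nine}
K=1+\frac19+\frac{125}{648}(1-\eps)<\frac{64}{49}.
\end{equation}
\end{itemize}
The three assertions of Theorem~\ref{main} follow from \eqref{conclusion}.

\section{Proof of Theorem~\ref{window}}

We keep the notation \eqref{frame}. For $c\in\{a,b\}$ and a list $\sigma$, put
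$$
H_c(\sigma)=\frac{G_\sigma-c}{1-c},\qquad y_c=\frac{(1-c)^2}{\theta c}>1.
$$
The matrices $H_c(\sigma)$ have unit diagonal. Both are positive definite exactly when $a\prec G_\sigma\prec b$, and we then say that $\sigma$ is admissible. The empty list is admissible, and an admissible list has no repetition. We can therefore choose an admissible $\sigma$ that maximizes
$$
\Psi(\sigma)=\vert\sigma\vert+\sum_{c\in\{a,b\}}\frac{\log\det H_c(\sigma)}{\log y_c}.
$$
Write $H_c=H_c(\sigma)$. We compare $\sigma$ with the lists obtained by removing or adding one index.

Let $j\in\sigma$ and $\xi_{c,j}=(H_c^{-1})_{jj}\ge1$. Removing $j$ multiplies $\det H_c$ by $\xi_{c,j}$, so by maximality $\sum_c\log\xi_{c,j}/\log y_c\le1$. In particular $\xi_{c,j}\in[1,y_c]$, and the concavity of the logarithm on this interval gives
\begin{equation}\label{remove}
\sum_{c\in\{a,b\}}\frac{\xi_{c,j}-1}{y_c-1}\le1.
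\end{equation}

Now let $i\le m$ be any index, and put
$$
g_i=(\langle v_j,v_i\rangle)_{j\in\sigma},\qquad q_{c,i}=\frac{g_i^tH_c^{-1}g_i}{(1-c)^2}\ge0.
$$
Appending $i$ to the list multiplies $\det H_c$ by $1-q_{c,i}$. We claim that
\begin{equation}\label{add}
\sum_{c\in\{a,b\}}\frac{q_{c,i}}{1-1/y_c}\ge1.
\end{equation}
If not, then $q_{c,i}<1-1/y_c$ for both values of $c$, so the longer list is admissible. By concavity, $\log(1-q_{c,i})\ge-\frac{q_{c,i}}{1-1/y_c}\log y_c$. The longer list thus has a strictly larger value of $\Psi$, which is impossible.

By \eqref{frame}, $\sum_ip_ig_ig_i^t=\Ut_\sigma^t\Sigma\,\Ut_\sigma\preceq G_\sigma$. Since $G_\sigma=c+(1-c)H_c$, we get
$$
\sum_{i\le m}p_iq_{c,i}\le\frac{\Tr(G_\sigma H_c^{-1})}{(1-c)^2}=\sum_{j\in\sigma}\frac{1+c(\xi_{c,j}-1)}{(1-c)^2}.
$$
Multiply \eqref{add} by $p_i$ and sum over $i$. As $(1-c)^2(1-1/y_c)=(1-c)^2-\theta c=\theta c\,(y_c-1)$, we obtain
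$$
r\le\sum_{j\in\sigma}\ \sum_{c\in\{a,b\}}\left(\frac1{(1-c)^2-\theta c}+\frac1\theta\cdot\frac{\xi_{c,j}-1}{y_c-1}\right).
$$
Together with \eqref{remove}, this proves Theorem~\ref{window}.

\begin{Rq}
We only used that $\Psi$ cannot be increased by adding or removing one index. The set $\sigma$ can therefore be found by a deterministic local search.
\end{Rq}

\begin{proof}[Proof of Corollary~\ref{uniform}]
Put $\mu=\frac{1+c_0(1-\eps)}{\eps}>1$. Suppose first that $\mu\le3$. We apply Theorem~\ref{window} with
$$
b=\mu^2,\qquad a=\mu^{-2},\qquad\theta=\frac{(\mu^2-1)^2}{\mu\big(\mu+\sqrt{1+\mu^4}\big)}.
$$
Since $(1-a)^2-\theta a=\big((b-1)^2-\theta b\big)/b^2$, the singular values of $\Ut_\sigma$ lie in $(1/\mu,\mu)$ for some $\sigma$ with
$$
\sqrt{\frac{\vert\sigma\vert}{r}}\ge\frac{\mu^2-1}{\mu+\sqrt{1+\mu^4}}\ge\frac{\mu^2-1}{\mu+\mu^2+2c_0}\ge\frac{\mu-1}{\mu+c_0}=1-\eps.
$$

If $\mu>3$, then $1-\eps>\frac35$. The constant in \eqref{nine} then satisfies $K\le1+\frac25(1-\eps)\le(1+c_0(1-\eps))^2$, and we conclude by \eqref{conclusion} with $b=9$.
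\end{proof}

\begin{proof}[Proof of Corollary~\ref{isometric}]
Apply Theorem~\ref{window} with $a=(1-\eps)^2$, $b=(1+\eps)^2$ and $\theta=2\eps^2$. Both $(1-a)^2-\theta a$ and $(b-1)^2-\theta b$ are then equal to $\eps^2(2-\eps^2)$.
\end{proof}

\section{Optimality of the estimates}

In a Gaussian matrix with polynomially many columns, no choice of columns does noticeably better than a random one. The argument is standard. We include it because we need both edges of the spectrum.

\begin{prop}\label{sharp}
Let $\eps\in(0,1)$ and $\delta>0$. For all large $n$, there is an $n\times n^2$ matrix $U$ such that every set $\sigma$ with $\vert\sigma\vert\ge(1-\eps)^2\,\srank(U)$ satisfies
$$
s_{\min}(\Ut_\sigma)\le\eps+\delta\qquad\text{and}\qquad s_{\max}(\Ut_\sigma)\ge2-\eps-\delta.
$$
\end{prop}

\begin{proof}
Let $U$ have independent centered Gaussian entries of variance $1/n$. With probability tending to one, all its columns have norm $1+o(1)$ and $\Vert U\Vert\le(1+o(1))\sqrt n$. On this event, $\srank(U)\ge(1-o(1))n$.

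Fix $\eps'$ with $\eps<\eps'<\min\{1,\eps+\delta/2\}$, and let $k=\lfloor(1-\eps')^2n\rfloor$. Let $F$ be either of the $1$-Lipschitz functions $(\eps+\delta/2-s)_+$ and $(s-2+\eps+\delta/2)_+$. For $\vert\sigma\vert=k$, put
$$
X_\sigma=\frac1k\sum_{i\le k}F(s_i(U_\sigma)),
$$
where the $s_i$ are the singular values. By the Marchenko-Pastur theorem \cite{MP}, their empirical distribution converges to a law with support $[\eps',2-\eps']$. Hence $\mathbb{E}X_\sigma\ge c$ for some $c>0$ and all large $n$.

By the Hoffman-Wielandt inequality, $X_\sigma$ is a $(kn)^{-1/2}$-Lipschitz function of the underlying standard Gaussian variables. Gaussian concentration gives $\mathbb{P}(X_\sigma=0)\le\exp(-c^2kn/2)$. There are at most $n^{2k}$ sets of size $k$. So, with probability tending to one, all of them satisfy $s_{\min}(U_\sigma)<\eps+\delta/2$ and $s_{\max}(U_\sigma)>2-\eps-\delta/2$.

Normalizing the columns changes these quantities by a factor $1+o(1)$. Finally, for large $n$ every set in the statement contains a set of size $k$, and adding columns can only decrease $s_{\min}$ and increase $s_{\max}$.
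\end{proof}

\section{Application to the local theory of Banach spaces}

As in \cite{V,Y}, the main theorem can be stated for an operator acting on a decomposition of the identity.

\begin{prop}\label{decomposition}
Let $Id=\sum_{j\le m}y_jy_j^t$ in $\mathbb{R}^n$, let $T$ be a nonzero operator on $\ell_2^n$, and let $\eps\in(0,1)$. There is a set $\sigma$ with $\vert\sigma\vert\ge(1-\eps)^2\Vert T\Vert_{\rm HS}^2/\Vert T\Vert^2$ such that, for all scalars $(a_j)_{j\in\sigma}$,
$$
\frac{7\eps}{8}\Big(\sum_{j\in\sigma}a_j^2\Big)^{\frac12}\le\Big\Vert\sum_{j\in\sigma}a_j\frac{Ty_j}{\Vert Ty_j\Vert_2}\Big\Vert_2\le3\Big(\sum_{j\in\sigma}a_j^2\Big)^{\frac12}.
$$
\end{prop}

\begin{proof}
Let $U$ have the nonzero vectors $Ty_j$ as its columns. Then $UU^t=TT^t$, so $U$ and $T$ have the same stable rank, and Theorem~\ref{main} applies.
\end{proof}

Suppose now that $B_2^n$ is the ellipsoid of maximal volume in the unit ball $B_X$ of a normed space $X$. John's theorem \cite{J} provides contact points $x_j$ of $B_X$ with $B_2^n$ and weights $c_j>0$ such that $Id=\sum_jc_jx_jx_j^t$. Taking $y_j=\sqrt{c_j}\,x_j$ and $T=Id$, we obtain the following.

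\begin{prop}\label{contact}
For every $\eps\in(0,1)$ there are $k\ge(1-\eps)^2n$ contact points $x_1,\dots,x_k$ such that, for all scalars $(a_j)_{j\le k}$,
$$
\frac{7\eps}{8}\Big(\sum_{j\le k}a_j^2\Big)^{\frac12}\le\Big\Vert\sum_{j\le k}a_jx_j\Big\Vert_2\le3\Big(\sum_{j\le k}a_j^2\Big)^{\frac12}.
$$
\end{prop}

These points are $\frac{24}{7\eps}$-equivalent to an orthonormal system, against $\frac{4}{\eps^2}$ in \cite{Y}. Since the upper bound does not depend on $\eps$, it remains useful for a full basis. With $\eps=\frac1{2n}$ we have $(1-\eps)^2n>n-1$. There is therefore a basis of $\mathbb{R}^n$ made of contact points whose singular values lie between $\frac{7}{16n}$ and $3$. For the same $\eps$, Theorem B only bounds the largest one by $4n-1$.

\end{document}
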